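\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\om}{\omega}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenfunctions without recognizability]{Continuity of eigenfunctions
for substitution tilings, without recognizability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Solomyak's theorem that measurable eigenfunctions of
a primitive substitution tiling system of finite local complexity have
continuous versions. The proof uses no recognizability theorem and makes no
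distinction between tilings with and without periods. An explicit limit
defines a continuous eigenfunction on the inverse limit of the substitution
map, and one ergodic average shows that it descends to the tiling space.
We also recover the description of the eigenvalues by return vectors and
periods.
\end{abstract}

\maketitle

\section{Introduction}

A primitive tile-substitution of finite local complexity gives rise to a
compact space of tilings, on which $\R^d$ acts by translations, minimally and
with a unique invariant measure. Solomyak \cite{Sol07} proved that each
measurable eigenfunction of this action is almost everywhere equal to a
continuous one. This is the tiling counterpart of a theorem of Host
\cite{Host}. The purpose of this note is to give a simpler proof, in the same
generality: the expansion is any expansive linear map, the tiles need not be
connected, and the tilings may have periods.

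The deepest ingredient of the original proof is recognizability modulo periods
\cite{Sol98}, which says that a tiling essentially determines its hierarchy of
supertiles. It is needed because the eigenfunction is controlled through the
hierarchy, whereas it has to be a continuous function of the tiling. We work
instead on the space of all tilings \emph{equipped with} a hierarchy. There a
continuous eigenfunction is given by a one-line formula. This larger system is
uniquely ergodic for a formal reason, and that is enough to show that the
function does not depend on the hierarchy, once we know that the eigenvalue
occurs measurably on the tiling space.

The whole proof is in Section~\ref{sec-cont}. The only theorem about tilings
that it quotes is the one which sets up the problem: compactness, minimality
and unique ergodicity. Besides recognizability, it dispenses with the
frequency estimates for supertiles from \cite{Sol97}, the digit expansion of
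return vectors from \cite{LS}, and the choice of a fixed tiling.

In \cite{Sol07} the continuity theorem is deduced from a criterion for a vector
to be an eigenvalue. Our proof bypasses the criterion, but we prove it as well,
in Section~\ref{sec-per}, again without quoting recognizability. The separate
result of \cite{Sol07} on Pisot dilations is not treated here.

\section{Historical Remarks}

We indicate the earlier proofs and the sources of the ideas used below. For
general background, see the survey \cite{Robi}.

For symbolic substitutions, continuity of eigenfunctions and a description of
the eigenvalues are due to B.~Host \cite{Host}, and recognizability in the
primitive aperiodic case to B.~Moss\'e \cite{Mosse}. B.~Solomyak treated
aperiodic self-affine tilings in \cite{Sol97,Sol98} and the general case in
\cite{Sol07}. His proof has four steps. A measurable eigenvalue satisfies a
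limit condition along inflated return vectors; the convergence is exponential;
by a digit expansion it is uniform over all return vectors; and by
recognizability modulo periods this makes the eigenfunction uniformly
continuous on one orbit.

The later treatments for tilings that we know of build on this scheme. See
N.~P.~Frank and L.~Sadun \cite{FS} for continuous eigenvalues of recognizable
fusion tilings, and Solomyak and R.~Trevi\~no \cite{ST} for deformed
substitution tilings. For recent work on the symbolic side, see
\cite{BCY,Mercat,BCE}. Recognizability itself has been extended far beyond the
primitive case by J.~Walton \cite{Walton}. The substitution structure cannot be
replaced by linear recurrence, which allows eigenfunctions with no continuous
version \cite{BDM}.

We keep the first two of Solomyak's steps. Lemma~\ref{lem-limit} is
\cite[Th.\,4.3]{Sol97}. Our proof replaces its frequency estimate by the
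invariance of the measure under the substitution, in the manner of Hopf's
argument in hyperbolic dynamics; compare the use of homoclinic returns by
M.~Barge and J.~Kwapisz \cite{BK}. Lemma~\ref{lem-sum} is a matrix form of
\cite[Lem.\,4.2]{Sol07}, an argument that goes back to Pisot. Building an
eigenfunction by telescoping along a hierarchy is also familiar
\cite{Host,BDM,FS}. The average in our last step is the one in the uniform
Wiener--Wintner theorem of E.~A.~Robinson, Jr.\ \cite{RobWW} (see also D.~Lenz
\cite{Lenz}); we need only its easy case, which we derive on the spot. What we
have not found in the literature is the use of this average, together with the
inverse limit, in place of recognizability.

In Section~\ref{sec-per} we use the principle that a short return vector of a
large patch is a period. It comes from the recognizability proofs in
\cite{Sol98,Walton}, and we prove the form that we need.

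\section{Preliminaries and Statement of Results}

The setting is that of \cite{Sol07}. We write $B_R$ for the open ball of radius
$R$ about the origin of $\R^d$.

\subsection{Tilings.}
A \emph{tile} $T$ consists of a nonempty compact set $\supp T\subset\R^d$,
equal to the closure of its interior, and a \emph{type} in $\{1,\ldots,m\}$.
Translation moves the support and keeps the type. A collection of tiles with
disjoint interiors is a \emph{patch} if it is finite, and a \emph{tiling} if it
covers $\R^d$. Two tilings \emph{agree} on a set $K$ if they have the same
tiles meeting $K$. For open $K$ this is the same as asking that their common
tiles cover $K$.

\subsection{Tile-substitutions.}
Let $\phi$ be a linear map of $\R^d$ whose eigenvalues all have modulus greater
than one. Then $\|\phi^{-n}\|\to0$. So if $V$ is a neighborhood of the origin,
$\phi^nV$ contains any given ball for all large $n$.

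\begin{defi}
Fix \emph{prototiles} $T_1,\ldots,T_m$, one of each type. A
\emph{tile-substitution} with expansion $\phi$ assigns to each $T_j$ a patch
$\om(T_j)$ of translates of prototiles, whose union is $\phi(\supp T_j)$. One
puts $\om(T_j+x)=\om(T_j)+\phi x$ and applies $\om$ to patches and tilings tile
by tile. It is \emph{primitive} if, for some $k\ge1$, each $\om^k(T_j)$
contains tiles of all types.
\end{defi}

\begin{defi}
Call a patch \emph{legal} if it has a translate inside some $\om^n(T_j)$. The
substitution has \emph{finite local complexity} (FLC) if, for each $R$, the
legal patches of diameter less than $R$ fall into finitely many translation
classes. The \emph{tiling space} $X=X_\om$ consists of the tilings all of whose
patches are legal.
\end{defi}

Directly from the definitions, $\om$ maps $X$ into $X$, and
\begin{gather}
\om(\Sk-x)=\om(\Sk)-\phi x, \label{eq-comm}\\
\Sk,\Sk'\text{ agree on }K\ \Longrightarrow\
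\om(\Sk),\om(\Sk')\text{ agree on }\phi K. \label{eq-agree}
\end{gather}

\subsection{Tiling topology and tiling dynamical system.}
We give $X$ the usual tiling metric. The distance between $\Sk_n$ and $\Sk_n'$
tends to zero exactly when there are $h_n\to0$ and $R_n\to\infty$ such that
$\Sk_n'$ agrees with $\Sk_n-h_n$ on $B_{R_n}$ for large $n$. In particular, if
$\Sk$ contains a patch $P$, then every tiling close enough to $\Sk$ contains a
small translate of $P$. The following is standard; see \cite{Robi}, and also
\cite{Rud,prag,LMS}.

\begin{theorem}\label{th-std}
Let $\om$ be primitive with FLC. Then $X$ is nonempty and compact, and the
action $\Sk\mapsto\Sk-x$ of $\R^d$ on $X$ is continuous and minimal. It has
exactly one invariant Borel probability measure $\mu$.
\end{theorem}

\subsection{Measurable dynamics.}
We recall some textbook facts. A continuous action $y\mapsto y-x$ of $\R^d$ on
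a nonempty compact metric space $Y$ has an invariant probability measure $\nu$.
Suppose it has only one. Then $\nu$ is ergodic, that is, the invariant elements
of $L^2(\nu)$ are the constants, and
\begin{equation}\label{eq-ue}
\lim_{R\to\infty}\frac1{\vol B_R}\int_{B_R}G(y-x)\,dx=\int G\,d\nu
\quad\text{for all }G\in C(Y)\text{ and \emph{all} }y\in Y.
\end{equation}

Given $\alpha\in\R^d$, we write throughout
$$
\chi(x)=e^{2\pi i\langle x,\alpha\rangle}.
$$

\begin{defi}
A \emph{measurable eigenfunction} with eigenvalue $\alpha$ is a nonzero
$f\in L^2(X,\mu)$ such that, for each $x\in\R^d$, we have
$f(\Sk-x)=\chi(x)f(\Sk)$ for $\mu$-a.e.\ $\Sk$. A \emph{continuous
eigenfunction} is a nonzero $f\in C(X)$ satisfying this equation for all $x$
and $\Sk$.
\end{defi}

\begin{theorem}[Solomyak {\cite[Th.\,3.12]{Sol07}}]\label{th-main}
Let $\om$ be a primitive tile-substitution with FLC. Then each measurable
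eigenfunction of $(X,\R^d,\mu)$ is $\mu$-a.e.\ equal to a continuous
eigenfunction.
\end{theorem}

\subsection{Characterization of eigenvalues.}
The set of \emph{return vectors} and the group of \emph{periods} are
\begin{align*}
\Xi&=\{z\in\R^d:\ T,\,T+z\in\Sk\text{ for some tile $T$ and some }\Sk\in X\},\\
\Kk&=\{g\in\R^d:\ \Sk-g=\Sk\text{ for all }\Sk\in X\}.
\end{align*}
By minimality, any single tiling $\Sk\in X$ gives the same two sets.

\begin{theorem}[Solomyak {\cite[Th.\,3.13]{Sol07}}]\label{th-char}
Let $\om$ be a primitive tile-substitution with FLC, and let $\alpha\in\R^d$.
The following are equivalent:

{\bf (i)} $\alpha$ has a continuous eigenfunction;

{\bf (ii)} $\alpha$ has a measurable eigenfunction;

{\bf (iii)} $\chi=1$ on $\Kk$, and
\begin{equation}\label{eq-lim}
\lim_{n\to\infty}\chi(\phi^nz)=1\quad\text{for all }z\in\Xi.
\end{equation}
\end{theorem}

The statement in \cite{Sol07} also assumes that $\om$ fixes a tiling. We shall
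not need this.

\section{Continuous eigenfunctions}\label{sec-cont}

Here we prove Theorem~\ref{th-main}. The first lemma collects routine facts.

\begin{lemma}\label{lem-basic}
{\bf (a)} The map $\om:X\to X$ is continuous, onto, and preserves $\mu$.
Nonempty open subsets of $X$ have positive measure.

{\bf (b)} There is $r>0$ such that, for each $\Sk\in X$ and each translate $T$
of a prototile, the set $\{x:\ T+x\in\Sk\}$ meets every open ball of radius
$r$.

{\bf (c)} Bounded subsets of $\Xi$ are finite, $\phi\Xi\subset\Xi$, and
finitely many elements of $\Xi$ generate the group $\langle\Xi\rangle$.
\end{lemma}

\begin{proof}
(a) Continuity follows from \eqref{eq-comm} and \eqref{eq-agree}. By
\eqref{eq-comm}, the probability measure $\om_*\mu$ is translation invariant,
so it is $\mu$. The set $\om(X)$ and the support of $\mu$ are nonempty, closed
and invariant, so both equal $X$.

(b) Take $k$ as in the definition of primitivity. Since $\om^k$ is onto, $\Sk$
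is a union of translates of the finitely many patches $\om^k(T_j)$, each of
which contains all types. This proves the claim for prototiles, and translating
$T$ only translates the set in question.

(c) The first claim is FLC. If $T,T+z\in\Sk$, then $\om(\Sk)$ contains $\om(T)$
and $\om(T)+\phi z$, which gives the second. Applying (b) along the segment
$[0,z]$, we can walk from $0$ to $z$ within $\{x:\ T+x\in\Sk\}$ by steps
shorter than $3r$. So $\Xi\cap B_{3r}$ generates $\langle\Xi\rangle$.
\end{proof}

\begin{lemma}\label{lem-limit}
If $\alpha$ has a measurable eigenfunction $f$, then \eqref{eq-lim} holds.
\end{lemma}

\begin{proof}
By ergodicity we may assume $|f|=1$. Fix $z\in\Xi$. Let $U$ be the set of
$\Sk\in X$ such that $\Sk$ and $\Sk-z$ share a tile with the origin in its
interior. This set is open and nonempty, so $\mu(U)>0$. For $u\in L^1(\mu)$ put
$$
I_n(u)=\int_U\bigl|u(\om^n(\Sk-z))-u(\om^n(\Sk))\bigr|\,d\mu(\Sk).
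$$
For $\Sk\in U$, the distance between $\om^n(\Sk-z)$ and $\om^n(\Sk)$ tends to
zero, by \eqref{eq-agree}. Hence $I_n(u)\to0$ when $u$ is continuous. Since
$\om$ and the translations preserve $\mu$, we have
$I_n(f)\le I_n(u)+2\|f-u\|_1$, and so $I_n(f)\to0$ by density of $C(X)$. But
$I_n(f)=\mu(U)\,|\chi(\phi^nz)-1|$, by \eqref{eq-comm}.
\end{proof}

\begin{lemma}\label{lem-sum}
If \eqref{eq-lim} holds, then $\sum_{n\ge0}|\chi(\phi^nz)-1|<\infty$ for all
$z\in\Xi$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_s\in\Xi$ generate $\langle\Xi\rangle$, and choose an integer
matrix $M$ with $\phi z_i=\sum_jM_{ij}z_j$. By \eqref{eq-lim}, the vector
$(\langle\phi^nz_i,\alpha\rangle)_{i\le s}$ is congruent modulo $\Z^s$ to a
vector $v_n$, with $v_n\to0$. Then $v_{n+1}-Mv_n$ lies in $\Z^s$ and tends to
zero, so $v_{n+1}=Mv_n$ for all large $n$. These $v_n$ lie in the invariant
subspace $\{v\in\R^s:\ M^jv\to0\}$, on which some power of $M$ has norm at most
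$1/2$. Thus $\sum_n|v_n|<\infty$. Finally, if $z=\sum_ia_iz_i$ with $a\in\Z^s$,
then $|\chi(\phi^nz)-1|\le2\pi|a||v_n|$.
\end{proof}

By primitivity, some $\om^k(T_1)$, $k\ge1$, contains a translate $T_1+a$. We now
replace $\om,\phi$ by $\om^k,\phi^k$, keeping $X$, $\mu$, $\Xi$ and $\Kk$. This
preserves \eqref{eq-comm}, \eqref{eq-agree} and the conclusions of the three
lemmas. The tile $T=T_1+(I-\phi)^{-1}a$ then belongs to $\om(T)$, and therefore
\begin{equation}\label{eq-T}
T+x\in\Sk\ \Longrightarrow\ T+\phi x\in\om(\Sk).
\end{equation}
This tile $T$ is fixed from now on.

The space of tilings equipped with a hierarchy is the inverse limit
$$
Y=\{y=(y_0,y_1,\ldots):\ y_n\in X,\ \om(y_{n+1})=y_n\text{ for all }n\ge0\}.
$$
It is compact and metrizable in the product topology, and $\R^d$ acts on it
continuously by $(y-x)_n=y_n-\phi^{-n}x$. The projection $p(y)=y_0$ commutes
with translations, and it is onto because $\om$ is.

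\emph{The action on $Y$ is uniquely ergodic.} Indeed, under an invariant
probability measure $\nu$ the distribution of $y_n$ is translation invariant,
so it is $\mu$. Since $y_n$ determines $y_0,\ldots,y_{n-1}$, this determines
$\nu$. In particular, $p_*\nu=\mu$.

\begin{lemma}\label{lem-F}
If \eqref{eq-lim} holds, there is $F\in C(Y)$ with $|F|=1$ and
$F(y-x)=\chi(x)F(y)$ for all $y\in Y$ and $x\in\R^d$.
\end{lemma}

\begin{proof}
Given $y$, use Lemma~\ref{lem-basic}(b) to choose a bounded sequence $(x_n)$
with $T+x_n\in y_n$, and set
$$
F(y)=\lim_{n\to\infty}\chi(-\phi^nx_n).
$$
By \eqref{eq-T}, the tiling $y_n$ contains $T+\phi x_{n+1}$ as well as $T+x_n$.
So $z_n=\phi x_{n+1}-x_n$ is a bounded sequence in $\Xi$, and it takes finitely
many values. Consecutive terms in the limit are at distance
$|\chi(\phi^nz_n)-1|$, so the limit exists by Lemma~\ref{lem-sum}. Two choices
of $(x_n)$ also differ by a bounded sequence in $\Xi$, so they give the same
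limit by \eqref{eq-lim}. For $y-x$ we may choose the sequence
$x_n-\phi^{-n}x$, and this gives $F(y-x)=\chi(x)F(y)$.

If we choose all $x_n$ in $B_r$, then the $z_n$ lie in a finite set that does
not depend on $y$, and the convergence is uniform. That is, there are
$\delta_n\to0$ such that
\begin{equation}\label{eq-unif}
|F(y)-\chi(-\phi^nx)|\le\delta_n\quad\text{whenever }T+x\in y_n,\ x\in B_r.
\end{equation}
Fix such $y,n,x$. As $y'\to y$, the tiling $y'_n$ eventually contains a tile
$T+x'$ with $x'\to x$. Hence $\limsup_{y'\to y}|F(y')-F(y)|\le2\delta_n$. As
$n$ is arbitrary, $F$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $f$ be a measurable eigenfunction. Lemmas~\ref{lem-limit} and~\ref{lem-F}
provide $F$ with the same eigenvalue. The function $(f\circ p)\overline F$ is a
nonzero invariant element of $L^2(\nu)$, hence a constant. After rescaling $f$
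we have $f\circ p=F$ $\nu$-a.e.

Choose $u\in C(X)$ with $c=\int u\overline f\,d\mu\ne0$. The function
$G=(u\circ p)\overline F$ is continuous on $Y$ and has integral $c$. Applying
\eqref{eq-ue} to $G$ and multiplying by $F(y)$, we obtain
$$
c\,F(y)=\lim_{R\to\infty}\frac1{\vol B_R}\int_{B_R}
u(y_0-x)\,\overline{\chi(x)}\,dx\quad\text{for every }y\in Y.
$$
The right-hand side depends only on $y_0$. Thus $F=\widetilde f\circ p$ for a
function $\widetilde f$ on $X$. It is continuous because $p$, a continuous
surjection of compact metric spaces, is a quotient map. It inherits the
eigenvalue equation from $F$, and $\widetilde f=f$ $\mu$-a.e.\ because
$p_*\nu=\mu$.
\end{proof}

{\bf Remark.} The last step needs $f$, and not only \eqref{eq-lim}. If $\om$
doubles a unit interval and cuts it in two, then $X$ is a circle and $Y$ is the
dyadic solenoid. The value $\alpha=1/2$ satisfies \eqref{eq-lim}, and it is an
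eigenvalue of $Y$ but not of $X$.

\section{Eigenvalues and periods}\label{sec-per}

Here we prove Theorem~\ref{th-char}; nothing in this section is needed for
Theorem~\ref{th-main}. The implication (i)~$\Rightarrow$~(ii) holds because
$\mu$ has full support. For (ii)~$\Rightarrow$~(iii), use Lemma~\ref{lem-limit}
(proved for the original $\om$) and note that $f=\chi(g)f$ for $g\in\Kk$.

Assume (iii). Pass to a power of $\om$ and construct $Y$ and $F$ as above. It
suffices to show that $F$ is constant on each fiber of $p$. We have no
measurable eigenfunction to average against, so we use a counting argument.

\begin{lemma}\label{lem-period}
There is $R>0$ with the following property. If $\Sk\in X$, $|h|<1$, $n\ge0$,
and $\om^n(\Sk)$ agrees with $\om^n(\Sk-h)$ on $\phi^nB_R$, then
$\phi^nh\in\Kk$.
\end{lemma}

\begin{proof}
By minimality and compactness, for each $\varepsilon>0$ the sets
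$\{\Sk-t:\ t\in B_R\}$, $\Sk\in X$, are all $\varepsilon$-dense once $R$ is
large. So we can choose $R$ such that, for any $\Sk,\Sk'\in X$, some $\Sk-t$
with $t\in B_R$ agrees with $\Sk'$ on $B_1$. For $\Sk,h,n$ as in the statement,
each of the tilings
$$
\om^n(\Sk'),\quad\om^n(\Sk-t),\quad\om^n(\Sk-t-h),\quad\om^n(\Sk'-h)
$$
then agrees with the next at the origin. For the outer pairs this follows from
\eqref{eq-agree}, and for the middle pair it is the hypothesis at the point
$\phi^nt$. Letting $\Sk'$ run through the translates of $\Sk$, we find that
$\om^n(\Sk)$ and $\om^n(\Sk)-\phi^nh$ agree everywhere.
\end{proof}

The group $\Kk\subset\Xi$ is discrete, and $\phi\Kk\subset\Kk$ by
\eqref{eq-comm}. Hence $\Kk$ has finite index in $\phi^{-n}\Kk$, and each set of
tilings $\Sk-\phi^{-n}\Kk$ is finite. Define an equivalence relation on $Y$ by
$$
y\sim y'\iff y_n'\in y_n-\phi^{-n}\Kk\ \text{ for all }n\ge0.
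$$
Each class lies in a fiber of $p$. If $y\sim y'$, there are $g_n\in\Kk$ such
that $y-g_n$ and $y'$ have the same coordinates $0,\ldots,n$. Then
$F(y')=\lim\chi(g_n)F(y)=F(y)$, so $F$ is constant on classes.

\begin{lemma}\label{lem-count}
There is $\Sk\in X$ such that, for every $k\ge0$, each class in the fiber over
$\om^k(\Sk)$ contains a point $y$ with $y_k=\Sk$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem-period}. Cover $X$ by finitely many sets, say $N$,
so small that whenever $\Sk,\Sk'$ lie in the same set, $\Sk'$ agrees on $B_R$
with $\Sk-h$ for some $|h|<1$. We claim that a fiber contains at most $N$
classes.

Among any $N+1$ points of a fiber there are two, $y$ and $y'$, such that for
infinitely many $n$ the tiling $y'_n$ agrees on $B_R$ with some $y_n-h_n$,
$|h_n|<1$. For these $n$, the tiling $\om^n(y_n)=\om^n(y_n')$ agrees with
$\om^n(y_n-h_n)$ on $\phi^nB_R$, so $g_n=\phi^nh_n\in\Kk$. For fixed $j$ and
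such $n\ge j$, the tiling $y'_j$ agrees with $y_j-\phi^{-j}g_n$ on
$\phi^{n-j}B_R$. Thus $y'_j$ lies in the closure of the finite set
$y_j-\phi^{-j}\Kk$. So $y\sim y'$, and the claim follows.

Choose $\Sk$ whose fiber contains the largest number of classes. The map
$y\mapsto\om^ky=(\om^k(y_n))_{n\ge0}$ takes this fiber into the fiber over
$\om^k(\Sk)$, and the image points have $k$-th coordinate $\Sk$. By maximality,
it is enough to check that inequivalent points have inequivalent images.
Suppose $y_0=y_0'=\Sk$ and $\om^ky\sim\om^ky'$. For each $n$, the coordinates
of index $n+k$ give $y_n'=y_n-\phi^{-n}x$ for some $x\in\phi^{-k}\Kk$. Applying
$\om^n$ yields $\Sk=\Sk-x$, so $x\in\Kk$. Hence $y\sim y'$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{th-char}]
Take $\Sk$ from Lemma~\ref{lem-count}. By \eqref{eq-unif}, any two values of
$F$ on the fiber over $\om^k(\Sk)$ differ by at most $2\delta_k$. For
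$\varepsilon>0$, the set
$$
\{p(y):\ y,y'\in Y,\ p(y)=p(y'),\ |F(y)-F(y')|\ge\varepsilon\}
$$
is compact and translation invariant, and it omits $\om^k(\Sk)$ for large $k$.
By minimality it is empty. Therefore $F=\widetilde f\circ p$, and as before
$\widetilde f$ is a continuous eigenfunction with eigenvalue $\alpha$.
\end{proof}

\end{document}
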